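\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, hmargin=3cm, vmargin=3cm]{geometry}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{On the optimal growth exponent of geodesic chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n(\ell)$ count the geometrically distinct geodesics of length at most
$\ell$ between two arbitrary points of a forward complete Finsler manifold.
If the fundamental group is infinite and finitely generated, and the manifold
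is not homotopy-equivalent to $S^1$, we prove that $n(\ell)/\ell\to\infty$ and
that $n(\ell)/\ell^2$ is bounded away from zero in Ces\`aro mean. The exponent
$2$ is optimal. For all large $\ell$, we get $n(\ell)\geq a\ell\log\ell$ if the
manifold is closed, and $n(\ell)\geq a\ell^2$ if the group is not virtually
cyclic. This improves the logarithmic bounds of Allais and removes their
assumption on the first Betti number.
\end{abstract}

\maketitle

\section{Introduction}

Consider two points $p$ and $q$, possibly equal or conjugate, of a forward
complete Finsler manifold $M$. All manifolds are connected and without
boundary. We write $n(\ell;p,q)\in\N\cup\{+\infty\}$ for the number of
\emph{geometrically distinct} geodesics from $p$ to $q$ of length at most
$\ell$, that is, for the number of their images.

Allais \cite[Theorems~1.2--1.4]{All} showed that $n(\ell;p,q)\to+\infty$ when
$\pi_1(M)$ is infinite and $M$ is not homotopy-equivalent to $S^1$. Assuming
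also that the first Betti number is positive, he obtained a lower bound of
order $\log\ell$ for closed $M$, and of order $\log\log\ell$ in general. To our
knowledge these rates have not been improved. Our main result identifies the
optimal growth exponent.

\begin{thm}\label{thm:main}
Let $M$ be a manifold not homotopy-equivalent to $S^1$. Suppose that
$\pi_1(M)$ is infinite and finitely generated, or that $H^1(M;\Z)\neq0$. Then,
for every forward complete Finsler metric and all $p,q\in M$,
\[
\lim_{\ell\to+\infty}\frac{n(\ell;p,q)}{\ell}=+\infty
\qquad\text{and}\qquad
\liminf_{\ell\to+\infty}\ \frac1\ell\int_1^\ell\frac{n(t;p,q)}{t^2}\ud t>0 .
\]
In particular, $\limsup_{\ell\to+\infty}n(\ell;p,q)/\ell^2>0$.
\end{thm}

No larger exponent is possible. On $S^1\times S^k$ with the standard product
metric, take two points whose projections to $S^k$ are neither equal nor
antipodal. Each factor contributes $O(\ell)$ geodesics, so
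$n(\ell;p,q)=O(\ell^2)$.

On closed manifolds the superlinear bound can be made explicit and uniform.

\begin{thm}\label{thm:closed}
Let $M$ be a closed manifold of dimension at least $2$ with infinite
fundamental group. For every Finsler metric there are $a,\ell_0>0$ such that
\[
n(\ell;p,q)\geq a\,\ell\log\ell,\qquad\forall\ell\geq\ell_0,\ \forall p,q\in M.
\]
\end{thm}

A finitely generated group has \emph{growth of degree at least $d$} if its word
balls satisfy $\#B_r\geq ar^d$ for some $a>0$. For such fundamental groups,
the classical lower bound has order $\ell^{d-1}$
\cite[Proposition~1.1]{All}. We replace it by the bound that flat tori attain.

\begin{thm}\label{thm:degree}
Suppose that $\pi_1(M)$ contains a finitely generated subgroup with growth of
degree at least $d\geq2$. For every forward complete Finsler metric and every
compact set $K\subset M$ there are $a,\ell_0>0$ such that
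\[
n(\ell;p,q)\geq a\,\ell^d,\qquad\forall\ell\geq\ell_0,\ \forall p,q\in K.
\]
\end{thm}

\begin{cor}\label{cor:pointwise}
In the setting of Theorem~\ref{thm:main}, we have
$\liminf_{\ell\to+\infty}n(\ell;p,q)/\ell^2>0$ in each of the following cases:
\begin{enumerate}[(i)]
\item some finitely generated subgroup of $\pi_1(M)$ is not virtually cyclic;
\item only finitely many closed geodesics pass through both $p$ and $q$;
\item $n(\ell;p,q)=O(\ell^2)$.
\end{enumerate}
\end{cor}

We have not been able to decide whether this lower limit is always positive.
When (i)--(iii) all fail, we prove the quadratic bound only in the mean.

With no finiteness assumption on the group, we still obtain the following.

\begin{thm}\label{thm:general}
Let $M$ be a manifold with infinite fundamental group, not homotopy-equivalent
to $S^1$. For every forward complete Finsler metric and all $p,q\in M$,
\[
\limsup_{\ell\to+\infty}\frac{n(\ell;p,q)}{\ell}=+\infty .
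\]
If $\pi_1(M)$ has an element of infinite order, then also
$\liminf_{\ell\to+\infty}n(\ell;p,q)/\sqrt\ell>0$.
\end{thm}

Following Bangert and Hingston \cite{BH}, Allais finds one min-max geodesic in
each homotopy class of paths. We find a whole sequence of them, whose lengths
have bounded gaps.

\begin{prop}\label{prop:gaps}
Let $M$ be a forward complete Finsler manifold whose universal cover is not
contractible, and let $K\subset M$ be compact. There is $\kappa>0$ with the
following property. If $p,q\in K$ and a homotopy class of paths from $p$ to $q$
contains a path of length at most $t$, then it contains a geodesic whose length
lies in $[t,t+\kappa)$.
\end{prop}

The existence of infinitely many geodesics between two points, not necessarily
geometrically distinct, is due to Morse and Serre \cite{Ser}. The idea of
bounding their lengths linearly by means of Pontryagin products belongs to
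Schwarz \cite{Sch}, who worked on closed manifolds. For non-conjugate points,
Gromov \cite{Gro78} bounded the number of geodesics from below by Betti numbers
of the loop space. That the growth exponents of $\pi_1(M)$ and of the loop space
homology add up is the principle behind the volume growth estimates of
Frauenfelder, Labrousse and Schlenk \cite{FLS}. Caponio and Javaloyes \cite{CJ}
observed that a superlinear count of geodesics forces infinitely many images,
and answered a question of Tanaka for non-conjugate points.

For conjugate points, the Betti numbers do not bound the number of critical
points from below, so we count critical values instead. A second difficulty is
that the homology of the universal cover may be infinitely generated, even for
closed $M$, and may consist of torsion. Frauenfelder and Schlenk \cite{FS} used
the Hopf algebra structure of loop space homology to treat a class of manifolds
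that are not of finite type. We combine this structure with Serre's spectral
sequence argument to find non-zero products of every length in all cases
(Proposition~\ref{prop:words}). For spaces of finite type, that statement is
close to the depth theorem of F\'elix, Halperin, Lemaire and Thomas
\cite{FHLT}. The extra logarithm in Theorem~\ref{thm:closed} comes from
Yomdin's quantitative Sard theorem \cite{Yom}.

\subsection*{Organisation of the paper}
Section~\ref{se:prelim} sets up the variational framework and reduces our
problem to counting primitive chords. Section~\ref{se:group} contains the proof
of Theorem~\ref{thm:degree}. Section~\ref{se:cover} is devoted to
Proposition~\ref{prop:gaps}, Theorems~\ref{thm:main} and~\ref{thm:closed}, and
Corollary~\ref{cor:pointwise}. Theorem~\ref{thm:general} is proved in
Section~\ref{se:infgen}.

\section{Preliminaries}\label{se:prelim}

Throughout, $(M,F)$ is a forward complete Finsler manifold, $K\subset M$ is
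compact, and $p,q\in K$. We drop $p$ and $q$ from the counting functions. The
letters $a$ and $C$ denote positive constants that may change from line to
line. Unless we fix the pair $(p,q)$, these constants and the meaning of
``$\ell$ large'' are uniform in $p,q\in K$.

\subsection{Conventions on path spaces}

Let $\Omega_{p,q}$ be the space of $H^1$-paths $[0,1]\to M$ from $p$ to $q$, and
put $\Omega_q=\Omega_{q,q}$. It is homotopy-equivalent to the corresponding
space of continuous paths. Concatenation is written $\gamma\cdot\delta$ and
reversal $\gamma^{-1}$. The length and the energy are
\[
L(\gamma)=\int_0^1F(\gamma')\ud t,\qquad E(\gamma)=\int_0^1F(\gamma')^2\ud t .
\]
One has $L^2\leq E$, with equality for paths of constant speed. If we
concatenate by giving the time $s/(s+t)$ to the first path, then
\begin{equation}\label{eq:concat}
E(\gamma)<s^2,\quad E(\delta)<t^2\quad\Longrightarrow\quad
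E(\gamma\cdot\delta)<(s+t)^2 .
\end{equation}
The homotopy class of the concatenation map does not depend on this choice of
time.

Fix $o\in M$ and put $G=\pi_1(M,o)$. For $g\in G$, let $|g|$ be the least length
of a loop in the class $g$, so that $|gh|\leq|g|+|h|$. Set
\[
V(t)=\#\{g\in G\ :\ |g|\leq t\}.
\]
This number is finite, since closed forward balls of the universal cover are
compact. If $B_r$ are the word balls of a finitely generated subgroup, then
$V(Cr)\geq\#B_r$.

Choose $b\geq1$ such that every point of $K$ is joined to $o$ by a path which,
as well as its reverse, has energy at most $b^2/4$. Take such paths
$\alpha\in\Omega_{p,o}$ and $\beta\in\Omega_{o,q}$. For $\gamma\in\Omega_{p,q}$
and $c\in\Omega_q$, let $[\gamma]$ and $\bar c$ be the classes in $G$ of
$\alpha^{-1}\cdot\gamma\cdot\beta^{-1}$ and $\beta\cdot c\cdot\beta^{-1}$. Then
\begin{equation}\label{eq:classes}
[\gamma\cdot c]=[\gamma]\,\bar c,\qquad
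|[\gamma]|\leq L(\gamma)+b,\qquad|\bar c|\leq L(c)+b .
\end{equation}
The components of $\Omega_{p,q}$ are the sets
$\Omega^g=\{\gamma:[\gamma]=g\}$, $g\in G$.

\subsection{Finsler geodesics and min-max values}\label{se:finsler}

We use the following standard facts; see \cite{BCS}, \cite[Section~3]{CJM} and
\cite[Section~2.2]{All}.
\begin{enumerate}[(a)]
\item\label{it:min} Each $\Omega^g$ contains a path of least length. Any such
\emph{minimizer} is a geodesic up to parametrization. We fix one, denoted by
$\gamma_g$; it satisfies $L(\gamma_g)\leq|g|+b$.
\item\label{it:unique} A proper initial arc of a minimizer is the only minimizer
in its own homotopy class with fixed endpoints. Indeed, replacing it by another
one gives a minimizer, hence a geodesic, and this geodesic is determined by the
remaining arc.
\item\label{it:minmax} The energy is $C^1$ and satisfies the Palais--Smale
condition. Hence, for a field $\kk$ and a non-zero class
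$z\in H_j(\Omega^g;\kk)$, the number
\[
\sigma(z)=\inf\big\{t>0\ :\ z\text{ is represented by a cycle in }
\{E<t^2\}\big\}
\]
is the length of a geodesic in $\Omega^g$.
\item\label{it:finite} Each sublevel $\{E<t^2\}$ deformation retracts onto a
finite dimensional manifold of broken geodesics. Hence $\sigma(z_j)\to+\infty$
if the degrees of the non-zero classes $z_j$ tend to infinity.
\end{enumerate}
We also fix $\rho\in(0,1]$ such that every non-constant geodesic loop based at a
point of $K$ has length at least $\rho$.

\subsection{Primitive chords}

A \emph{chord} is a non-constant geodesic from $p$ to $q$. When convenient we
parametrize it by arc length on $[0,L]$. Its \emph{type} is the pair
$(v,w)=(\gamma'(0),\gamma'(L))$. Let $\phi^t$ be the geodesic flow on
$SM=\{F=1\}$. The chords of type $(v,w)$ correspond to the times $t>0$ with
$\phi^t(v)=w$. If there are two such times, then $v$ and $w$ lie on one periodic
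orbit. If $T$ is its least period, the times form a progression $t_0+T\N$ with
$0<t_0\leq T$.

So each type has a shortest chord $\delta$, which we call \emph{primitive}. As
in \cite{All}, we say that the chords of this type \emph{carry} $\delta$. Either
$\delta$ is the only one, or they are the chords
\begin{equation}\label{eq:iterates}
\delta\cdot c^r,\quad r\geq0,\qquad\text{with }L(c)\geq\max(\rho,L(\delta)),
\end{equation}
where $c\in\Omega_q$ is a closed geodesic determined by $\delta$. It follows
that, for $\ell\geq1$,
\begin{equation}\label{eq:mult}
\#\{\text{chords of length}\leq\ell\text{ carrying }\delta\}
\leq\frac4\rho\cdot\frac{\ell}{1+L(\delta)} .
\end{equation}

Let $N(\ell)$ be the number of chords of length at most $\ell$, and $P(\ell)$ the
number of primitive ones. Since $P(\ell)$ counts types, it does not increase
when we pass to a covering space with the lifted metric and lift $p$ and $q$.
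Every compact set of $M$ is the image of a compact set of the covering space.
Thus lower bounds for $P$, including their uniformity, descend from coverings.

Many primitive chords may have the same image, for instance when a geodesic of
a non-reversible metric retraces part of itself. Nevertheless, it is enough to
count them.

\begin{lem}\label{lem:images}
For all $\ell>0$, we have $P(\ell)\leq20\,n(\ell)$.
\end{lem}

\begin{proof}
To a chord of type $(v,w)$ we attach the pair of lines $(l,l')=(\R v,\R w)$,
viewed as subsets of $TM$. Let $D$ be the set of pairs attached to chords of
length at most $\ell$. Each pair comes from at most four types, so it suffices
to prove $\#D\leq5n(\ell)$.

For $(l,l')\in D$, choose a shortest chord $\gamma:[0,L]\to M$ with this pair,
and let $\Gamma$ be its image. By minimality, $\gamma'(t)\notin l\cup l'$ for
$0<t<L$. The tangent cone of the set $\Gamma$ at a point $x$ is the union of
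\begin{itemize}
\item the lines $\R\gamma'(t)$ with $0<t<L$ and $\gamma(t)=x$,
\item the half-line $\R_+\gamma'(0)$ if $x=p$, and the half-line
$\R_-\gamma'(L)$ if $x=q$.
\end{itemize}
If $l\neq l'$, then $l$ and $l'$ are the only lines that meet these cones in
exactly a half-line. So $\Gamma$ determines $\{l,l'\}$, and there are at most
$2n(\ell)$ such pairs.

Suppose that $l=l'$, so that $p=q$. If the tangent cone at $p$ is contained in
$l$, then $\Gamma$ determines $l$; this accounts for at most $n(\ell)$ pairs.
Otherwise $\gamma$ returns to $p$ along a line $l''\neq l$, and $(l,l'')\in D$.
By the first case, this happens for at most $2n(\ell)$ lines $l$.
\end{proof}

\section{Growth rate of chords and growth rate of the fundamental group}
\label{se:group}

Here we only use the minimizers $\gamma_g$. By \eqref{it:unique}, the primitive
chords that they carry are again minimizers, so few of them can be short. The
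following estimate makes this precise without any upper bound on $V$.

\subsection{Groups that map onto $\Z^2$}

\begin{lem}\label{lem:doubling}
If there is a surjective homomorphism $\pi:G\to\Z^2$, then there is $t_0>0$ such
that
\[
V(t)\leq16\,(t/\ell)^2\,V(\ell)\qquad\text{whenever }t_0\leq t\leq\ell .
\]
\end{lem}

\begin{proof}
Let $s_1,s_2\in G$ map to the standard basis, and put $t_0=|s_1|+|s_2|$. Let
$t\geq t_0$ and $B=\{g:|g|\leq t\}$. For each $x\in\pi(B)$ choose $g_x\in B$ with
$\pi(g_x)=x$. Given an integer $k\geq1$, consider the map
\[
B\times\{0,\dots,k-1\}^2\to G,\qquad
(g,i,j)\mapsto g\,(g_{\pi(g)})^{k-1}s_1^is_2^j .
\]
Its composition with $\pi$ is $k\pi(g)+(i,j)$, which determines $\pi(g)$, $i$ and
$j$. So the map is injective. Its values $h$ satisfy $|h|\leq2kt$, whence
$V(2kt)\geq k^2V(t)$. If $\ell\geq2t$, take
$k=\lfloor\ell/(2t)\rfloor\geq\ell/(4t)$. If $\ell<2t$, the inequality is
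trivial.
\end{proof}

\begin{prop}\label{prop:Z2}
If $G$ maps onto $\Z^2$, then $P(2\ell)\geq aV(\ell)$ for $\ell$ large.
\end{prop}

\begin{proof}
Let $\mathcal D$ be the set of primitive chords carried by the $\gamma_g$. By
\eqref{it:unique}, each $\delta\in\mathcal D$ is equal to $\gamma_{[\delta]}$.
By \eqref{eq:classes}, at most $V(t+b)$ elements of $\mathcal D$ have length at
most $t$.

For $\ell\geq b$, the $V(\ell)$ geodesics $\gamma_g$ with $|g|\leq\ell$ have
length at most $2\ell$, and at most one of them is constant. With $C_0=8/\rho$,
inequality \eqref{eq:mult} gives
\[
V(\ell)-1\leq\sum_{\delta\in\mathcal D,\ L(\delta)\leq2\ell}
\frac{C_0\,\ell}{1+L(\delta)} .
\]
Put $t_1=\max(t_0,b)$ and $\eps=1/(512C_0)$. The terms with $L(\delta)\leq t_1$
add up to at most $C_0V(2t_1)\ell$. Those with $L(\delta)>\eps\ell$ add up to at
most $C_0P(2\ell)/\eps$.

Every other term has $L(\delta)\in(t/2,t]$ for some $t=2^{-i}\eps\ell\geq t_1$,
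$i\geq0$. For a given $t$, there are at most
$V(2t)\leq64(t/\ell)^2V(\ell)$ such terms by Lemma~\ref{lem:doubling}, and each
is at most $2C_0\ell/t$. Summing over $i$, their total is at most
$256C_0\eps V(\ell)=V(\ell)/2$. Therefore
\[
\tfrac12V(\ell)\leq1+C_0V(2t_1)\,\ell+C_0P(2\ell)/\eps .
\]
Lemma~\ref{lem:doubling} also gives $V(\ell)\geq a\ell^2$, so the first two terms
on the right are negligible.
\end{proof}

\subsection{Groups that are not virtually cyclic}

We need Gromov's theorem \cite{Gro81} in the form proved by van den Dries and
Wilkie \cite{vdDW}: a finitely generated group with $\#B_r\leq Cr^k$ for
infinitely many $r$ is virtually nilpotent. We also recall that a finitely
generated nilpotent group whose abelianization has rank at most $1$ is virtually
cyclic, since the later quotients of its lower central series are finite.

Hence, if $H$ is finitely generated and not virtually cyclic, then either
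$\#B_r/r^k\to+\infty$ for every $k$, or a subgroup of finite index in $H$ maps
onto $\Z^2$. In both cases $H$ has growth of degree at least $2$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The given subgroup $H$ is not virtually cyclic. If its growth is
superpolynomial, then $N(\ell)\geq V(\ell-b)-1\geq\ell^{d+1}$ for $\ell$ large,
and \eqref{eq:mult} gives $P(\ell)\geq a\ell^d$.

Otherwise a subgroup $H'$ of finite index in $H$ maps onto $\Z^2$, and $H'$ has
growth of degree at least $d$. Proposition~\ref{prop:Z2} gives
$P(\ell)\geq a\ell^d$ in the covering space with fundamental group $H'$, hence
in $M$. In both cases Lemma~\ref{lem:images} concludes the proof.
\end{proof}

\section{Growth rate when the universal cover is not contractible}
\label{se:cover}

\subsection{Non-zero Pontryagin products}

The next lemma is the well-known Poincar\'e duality of finite dimensional Hopf
algebras (compare \cite{LS}). We include the short proof.

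\begin{lem}\label{lem:hopf}
Let $B$ be a finite dimensional connected graded Hopf algebra over a field, with
top degree $e$. For each non-zero homogeneous $x\in B$ there is a homogeneous
$u\in B$ such that $xu$ is non-zero and has degree $e$.
\end{lem}

\begin{proof}
Let $B_+$ be the part of positive degree and $\Delta$ the coproduct. Choose a
homogeneous $u$ of largest degree with $y=xu\neq0$. Then $yB_+=0$. So
$\Delta(y)I=0$, where $I$ is the right ideal of $B\otimes B$ generated by
$\Delta(B_+)$.

We claim that $1\otimes w\in B_k\otimes1+I$ for all $w\in B_k$. This is clear
for $k=0$. For $k>0$ we have $\Delta w=1\otimes w+\sum w'\otimes w''\in I$ with
$\deg w''<k$. By induction, each term
$w'\otimes w''=\pm(1\otimes w'')(w'\otimes1)$ lies in $B_k\otimes1+I$, and the
claim follows.

Take $0\neq w\in B_e$. Then $\Delta(y)(1\otimes w)=\Delta(y)(\tilde w\otimes1)$
for some $\tilde w\in B_e$. The left side has the non-zero component
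$y\otimes w$ in $B_{\deg y}\otimes B_e$. The right side lies in $B_e\otimes B$.
Hence $\deg y=e$.
\end{proof}

\begin{prop}\label{prop:words}
Let $X$ be a simply connected space and $\kk$ a field. Suppose that, for some
$m\geq2$, we have $H_m(X;\kk)\neq0$ and $H_i(X;\kk)=0$ for all $i>m$. Then the
Pontryagin algebra $A=H_*(\Omega X;\kk)$ contains a finite set $S$ of homogeneous
elements of positive degree, and a sequence $x_1,x_2,\ldots\in S$, such that
$x_1x_2\cdots x_j\neq0$ for every $j$.
\end{prop}

\begin{proof}
Every initial part of a non-zero word is non-zero. By K\"onig's lemma, it
therefore suffices to find a finite set $S$ with non-zero words of every length.
Suppose that there is none. Then every finite set of homogeneous elements of $A$
generates a finite dimensional subalgebra.

Now $A$ is a connected graded Hopf algebra. Given a finite set of homogeneous
elements, add to it the tensor factors that occur in their reduced coproducts,
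and repeat. The degrees decrease, so the process stops. The resulting finite set
generates a Hopf subalgebra, which is finite dimensional. Applying
Lemma~\ref{lem:hopf} to such a subalgebra, we obtain:
\begin{itemize}
\item[$(*)$] if $x\neq0$ and $a_1,\dots,a_k$ are homogeneous and
$\deg a_i>\deg x$ for all $i$, then there is a homogeneous $u\in A$ with
$xu\neq0$ and $a_1u=\dots=a_ku=0$.
\end{itemize}

Consider the homology spectral sequence $(\mathcal E^s,\partial^s)$ of the path
fibration of $X$. It has $\mathcal E^2_{i,j}=H_i(X;\kk)\otimes A_j$ and converges
to the homology of a point \cite{Ser}. The action of $\Omega X$ on the path space
makes it a spectral sequence of right $A$-modules, where $A$ acts on
$\mathcal E^2$ by multiplication in the second factor \cite{BS}.

Fix $0\neq z\in H_m(X;\kk)$. We show by induction on $s\geq2$ that there is a
non-zero homogeneous $x\in A$ such that $z\otimes x$ survives to $\mathcal E^s$.
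For $s=2$, take $x=1$. Suppose that $z\otimes x$ survives to $\mathcal E^s$. Then
$\partial^s(z\otimes x)$ is represented by a finite sum
$\sum z_i\otimes a_i\in\mathcal E^2$ with $\deg a_i=\deg x+s-1>\deg x$. Take $u$
as in $(*)$. The element $z\otimes xu$ survives to $\mathcal E^s$, and its
differential is represented by $\pm\sum z_i\otimes a_iu=0$. So it survives to
$\mathcal E^{s+1}$.

For $s=m+1$ we get a non-zero permanent cycle in the column $m$. No differential
hits this column, because all the columns to its right vanish. Thus
$\mathcal E^\infty_{m,*}\neq0$, a contradiction.
\end{proof}

\subsection{A sequence of min-max geodesics with bounded gaps}

\begin{proof}[Proof of Proposition~\ref{prop:gaps}]
The universal cover $\widetilde M$ is simply connected and not contractible, so
its reduced integral homology is non-zero. Hence so is its reduced homology over
some field $\kk$ \cite[Corollary~3A.7]{Hat}. As $\widetilde M$ is finite
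dimensional, Proposition~\ref{prop:words} applies to it. The loop space of
$\widetilde M$ is the component of the constant loop in $\Omega_o$, so we get
classes $x_1,x_2,\ldots\in S\subset H_*(\Omega_o;\kk)$.

The map $c\mapsto\beta^{-1}\cdot c\cdot\beta$ is a homotopy equivalence
$\Omega_o\to\Omega_q$ that respects concatenation up to homotopy. It sends the
$x_j$ to classes $y_j$ with $y_1\cdots y_j\neq0$. Since $S$ is finite and cycles
have compact support, there is $\kappa>0$, independent of $j$ and of $q\in K$,
such that each $y_j$ is represented in $\{E<\kappa^2\}$.

Fix $g\in G$. Concatenation with $\gamma_g$ is a homotopy equivalence from the
component of the constant loop in $\Omega_q$ to $\Omega^g$. So the classes
\[
z_j=\gamma_g\cdot y_1\cdots y_j\in H_*(\Omega^g;\kk),\qquad j\geq0,
\]
are non-zero, and $\deg z_j\geq j$. By \eqref{it:minmax}, each
$\sigma_j=\sigma(z_j)$ is the length of a geodesic in $\Omega^g$. We have
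\[
\sigma_0=L(\gamma_g),\qquad\sigma_{j+1}\leq\sigma_j+\kappa,\qquad
\sigma_j\to+\infty,
\]
where the inequality follows from \eqref{eq:concat} and the limit from
\eqref{it:finite}. Given $t\geq L(\gamma_g)$, the first $\sigma_j$ that is at
least $t$ lies in $[t,t+\kappa)$.
\end{proof}

Call a pair $(g,i)\in G\times\N$ \emph{$\ell$-occupied} if $\Omega^g$ contains a
chord of length at most $\ell$ whose length has integer part $i$. Apply
Proposition~\ref{prop:gaps} to the classes with $|g|\leq\ell/2$, with $t$
running through a progression of step $\kappa+1$ that starts at $\ell/2+b$. If
$\widetilde M$ is not contractible and $\ell$ is large, we find that each of
these classes occurs in at least $a\ell$ occupied pairs. Thus
\begin{equation}\label{eq:occupied}
N(\ell)\geq\#\{\ell\text{-occupied pairs}\}\geq a\,\ell\,V(\ell/2).
\end{equation}

\subsection{Quadratic growth in the mean}

If $\widetilde M$ is contractible, then $G$ is torsion-free
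\cite[Proposition~2.45]{Hat}. Recall also that a non-trivial torsion-free
virtually cyclic group is isomorphic to $\Z$ \cite[Lemma~3.1]{All}.

\begin{lem}\label{lem:total}
Under the assumptions of Theorem~\ref{thm:main}, $N(\ell)\geq a\ell^2$ for $\ell$
large.
\end{lem}

\begin{proof}
The group $G$ has an infinite finitely generated subgroup, so $V(t)\geq at$. If
$\widetilde M$ is not contractible, the lemma follows from \eqref{eq:occupied}.

Suppose that $\widetilde M$ is contractible. If some finitely generated subgroup
of $G$ is not virtually cyclic, then $N(\ell)\geq V(\ell-b)-1\geq a\ell^2$.
Otherwise, every non-trivial finitely generated subgroup is infinite cyclic. If
$G$ is finitely generated, this gives $G\simeq\Z$. If instead there are a
homomorphism $\pi:G\to\Z$ and $h\in G$ with $\pi(h)\neq0$, then $\pi$ is
injective on every subgroup $\langle g,h\rangle$, and again $G\simeq\Z$. In both
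cases $M$ is homotopy-equivalent to $S^1$, which is excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p$ and $q$. By Lemma~\ref{lem:images}, it is enough to prove both assertions
for $P$, and we may assume that $P(\ell)$ is finite for all $\ell$. By
Lemma~\ref{lem:total} and \eqref{eq:mult}, there is $a_0>0$ such that
\[
\Sigma(\ell):=\sum_{\delta\text{ primitive},\ L(\delta)\leq\ell}
\frac1{1+L(\delta)}\geq a_0\ell\qquad\text{for $\ell$ large}.
\]
For each fixed $t>0$ we have $\Sigma(\ell)\leq\Sigma(t)+P(\ell)/t$. Hence
$\liminf P(\ell)/\ell\geq a_0t$. As $t$ is arbitrary, $P(\ell)/\ell\to+\infty$.

Next, if $\ell\geq1$ and $L(\delta)\leq\ell$, then
\[
\int_{1+L(\delta)}^{4\ell}\frac{\mathrm{d}t}{t^2}\geq\frac1{2(1+L(\delta))}.
\]
Summing over $\delta$ gives
$\int_1^{4\ell}P(t)\,t^{-2}\ud t\geq\Sigma(\ell)/2\geq a_0\ell/2$ for $\ell$
large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pointwise}]
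Case (i) is Theorem~\ref{thm:degree} with $d=2$.

In case (ii), only finitely many primitive chords lie on closed geodesics. They
are carried by $O(\ell)$ chords of length at most $\ell$, and all the other
chords are primitive. So $P(\ell)\geq N(\ell)-O(\ell)$, and we apply
Lemmas~\ref{lem:total} and~\ref{lem:images}.

In case (iii), we have $n(t)\leq Ct^2$ for $t\geq1$. For $\eps\in(0,1)$ and
$\ell$ large, Theorem~\ref{thm:main} gives
\[
a\ell\leq\int_1^\ell\frac{n(t)}{t^2}\ud t
\leq C\eps\ell+\frac{n(\ell)}{\eps\ell},
\]
with $a$ independent of $\eps$. It remains to take $\eps\leq a/(2C)$.
\end{proof}

\subsection{The extra logarithm on closed manifolds}

We use the following case of Yomdin's quantitative Sard theorem
\cite[Theorem~1.1]{Yom}. Let $f$ be a smooth real function on the closed unit
ball of $\R^s$ whose partial derivatives of order $k$ are bounded by $\Lambda$.
Then, for all $\eps>0$, the critical values of $f$ can be covered by
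$C(s,k)\big(1+(\Lambda/\eps)^{s/k}\big)$ intervals of length $\eps$.

\begin{lem}\label{lem:periods}
If $M$ is closed, there is $C_1>0$ such that, for all $R\geq1$ and
$\eps\in(0,1]$, the lengths of the closed geodesics of length at most $R$ can be
covered by $e^{C_1R}\eps^{-1/2}$ intervals of length $\eps$.
\end{lem}

\begin{proof}
The flow $\phi^t$ is the Reeb flow of the Hilbert form $\lambda$ on $SM$. On
$SM\times SM$, the form $\eta=\mathrm{pr}_2^*\lambda-\mathrm{pr}_1^*\lambda$
vanishes on the vectors tangent to the diagonal. Using a tubular neighborhood,
we can thus find a smooth function $u$ on $SM\times SM$ such that $u=0$ and
$\mathrm{d}u=\eta$ at every point of the diagonal. Put
\[
\Phi(v,t)=(v,\phi^t(v)),\qquad f(v,t)=t-u(\Phi(v,t)).
\]
The flow preserves $\lambda$, and $\lambda$ equals $1$ on its generator, so
$\Phi^*\eta=\mathrm{d}t$. If $\phi^t(v)=v$, it follows that $(v,t)$ is a critical
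point of $f$ with value $t$.

Let $m=\dim M$. We cover $SM\times[0,R]$, which has dimension $2m$, by $O(R)$
coordinate balls that are translates in $t$ of finitely many fixed ones. On
these balls, $\phi^t$ is a composition of $O(R)$ maps from a family bounded in
the $C^{4m}$ topology. By the chain rule, the derivatives of order $4m$ of $f$
are bounded there by $e^{CR}$. We conclude by Yomdin's theorem with $s=2m$ and
$k=4m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Take $K=M$. By Theorem~\ref{thm:degree}, we may assume that $G$ is virtually
cyclic. Since $M$ is closed, $at\leq V(t)\leq Ct$ for $t\geq1$. The universal
cover is not contractible: otherwise $G\simeq\Z$ and $M$ would be
homotopy-equivalent to $S^1$, whereas $H_{\dim M}(M;\Z/2)\neq0$. By
\eqref{eq:occupied}, there are at least $a\ell^2$ pairs that are $\ell$-occupied.

Put $R=(\log\ell)/(4C_1)$. Call a chord of length at most $\ell$
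\emph{repetitive} if it has the form $\delta\cdot c^r$ of \eqref{eq:iterates}
with $r\geq1$ and $L(c)\leq R$. In that case $L(\delta)\leq R$ and
$r\leq\ell/\rho$. By \eqref{eq:classes}, each of $[\delta]$ and $\bar c$ takes at
most $V(R+b)$ values. By Lemma~\ref{lem:periods} with $\eps=1/\ell$, the number
$L(c)$ lies in one of at most $\ell^{3/4}$ intervals of length $1/\ell$.

Once $[\delta]$, $\bar c$, $r$ and this interval are given, the class
$[\delta]\bar c^{\,r}$ of the chord is determined, and its length
$L(\delta)+rL(c)$ lies in an interval of length $R+1/\rho$. So the number of
pairs occupied by repetitive chords is at most
\[
V(R+b)^2\cdot\frac\ell\rho\cdot\ell^{3/4}\cdot\Big(R+\frac1\rho+2\Big)
=O\big(\ell^{7/4}\log^3\ell\big).
\]
For $\ell$ large, there are therefore at least $a\ell^2/2$ chords of length at
most $\ell$ that are not repetitive. A given primitive chord is carried by at
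most $1+\ell/R$ of them. Hence
\[
P(\ell)\geq\frac{a\ell^2}{2(1+\ell/R)}\geq\frac a4\,\ell R ,
\]
and Lemma~\ref{lem:images} concludes the proof.
\end{proof}

\section{Growth rate when the fundamental group is not finitely generated}
\label{se:infgen}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $p$ and $q$. By Theorem~\ref{thm:main}, we may assume that $G$ is not
finitely generated. In particular, every cyclic subgroup has infinite index. As
before, it suffices to estimate $P$.

\smallskip\noindent\emph{The upper limit.}
Let $G_t$ be the subgroup generated by the finite set $\{g:|g|<t\}$. It is a
proper subgroup. If $h\notin G_t$ has least norm $R=|h|$, then $R\geq t$ and
$G_R=G_t$. So there are arbitrarily large $R\geq2b$ for which some $h\notin G_R$
has $|h|=R$.

Consider the chords of length at most $4R$ whose class is not in $G_R$. If such a
chord is $\delta\cdot c^r$ with $r\geq1$, then $L(c)\geq R-b\geq R/2$. Indeed,
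otherwise both $[\delta]$ and $\bar c$ would lie in $G_R$, by \eqref{eq:classes}
and \eqref{eq:iterates}. So each primitive chord is carried by at most $9$ of
these chords.

The $V(R/2)$ classes $hg$ with $|g|\leq R/2$ lie outside $G_R$, and their
minimizers are chords of length at most $2R$. If $\widetilde M$ is not
contractible, Proposition~\ref{prop:gaps} gives at least $aR$ chords of length at
most $4R$ in each of these classes, for $R$ large. Then
$P(4R)\geq aR\,V(R/2)/9$, and $V(R/2)\to+\infty$. If $\widetilde M$ is
contractible, we still have $P(4R)\geq V(R/2)/9$. In that case $G$ is
torsion-free, so it has an infinite cyclic subgroup with infinitely many cosets,
and $V(t)/t\to+\infty$. In both cases $P(4R)/R\to+\infty$ along our values of
$R$.

\smallskip\noindent\emph{The lower limit.}
Let $s\in G$ have infinite order. Fix an integer $J\geq2+4|s|/\rho$ and distinct
cosets $g_1\langle s\rangle,\dots,g_J\langle s\rangle$. For a large integer $k$,
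let $\mathcal F$ be the family of the $Jk$ minimizers $\gamma_{g_is^j}$ with
$1\leq i\leq J$ and $1\leq j\leq k$. Their lengths are at most $\ell=2k|s|$, and
at most one of them is constant. Put $\mu=\lceil\sqrt k\rceil+2$. Call a
primitive chord \emph{heavy} if it is carried by at least $\mu$ members of
$\mathcal F$ with the same index $i$.

Let $\delta$ be heavy and let $c$ be as in \eqref{eq:iterates}. If
$[\delta]\bar c^{\,r}=g_is^j$ and $[\delta]\bar c^{\,r'}=g_is^{j'}$, then
$\bar c^{\,r'-r}=s^{j'-j}$. So there is a least $e\geq1$ with
$\bar c^{\,e}=s^z$ for some $z\in\Z$, and $(r'-r,j'-j)$ is an integer multiple of
$(e,z)$. Since $\mu$ distinct values of $j$ occur, we have $z\neq0$ and
$(\mu-1)|z|\leq k$, so that $|z|<\mu-1$. Moreover, $c^{e(\mu-1)}$ is an arc of a
minimizer, hence is a minimizer.

Let $\delta'$ be another heavy chord, with data $c',e',z'$, and suppose that $z$
and $z'$ have the same sign. The loops $c^{e|z'|}$ and $(c')^{e'|z|}$ are
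homotopic, and both are proper initial arcs of minimizers. By \eqref{it:unique}
they coincide, so $\delta$ and $\delta'$ have the same terminal vector. Thus the
heavy chords have at most two terminal vectors in all.

Two chords with the same terminal vector differ by a geodesic loop at $p$, so at
most $1+\ell/\rho$ chords of length at most $\ell$ share a terminal vector. Hence
the number of non-constant members of $\mathcal F$ that carry no heavy chord is
at least
\[
Jk-1-2(1+\ell/\rho)\geq2k-3\geq k .
\]
Each primitive chord is carried by fewer than $J\mu$ of them. Therefore
$P(2k|s|)\geq k/(J\mu)\geq a\sqrt k$ for all large $k$. Since $P$ is
non-decreasing, the proof is complete.
\end{proof}

\end{document}
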